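\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\overline B}

\title[Heat kernels for arbitrary directions of jumps]{Two-sided estimates of heat kernels of L\'evy processes with arbitrary directions of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided estimates of transition densities of L\'evy processes in $\Rd$ whose L\'evy measure is, up to a power, non-increasing along rays. We assume the usual lower scaling of the characteristic exponent and a moment of some positive order. The L\'evy measure may be non-symmetric, singular and supported in a cone, all at the same time. The bounds are built from the truncated drifts, at most $2d$ large jumps, and one-dimensional tails of the L\'evy measure. In particular, we obtain estimates in the whole space for every multivariate stable density. We also determine, up to multiplicative constants, the Green function of every non-degenerate strictly stable process.
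\end{abstract}

\maketitle

\section{Introduction}

Heat kernels of isotropic unimodal L\'evy processes with scaling, and of processes comparable with them, are well understood (\cite{BGR}, \cite{KS2}, \cite{GS1}). Much less is known when the jumps prefer some directions and avoid others. Stable laws already show the difficulty. Since the work of Pruitt and Taylor \cite{PT} it has been known that the decay of a stable density can depend on the direction. There are bounds in terms of the dimension of the spectral measure (\cite{GH}, \cite{BS}, \cite{Wa}), and orders of decay along rays for particular classes of spectral measures (\cite{Hi}, \cite{Wa}). We know of no published two-sided estimate that covers all stable densities.

For more general processes, upper bounds were given in \cite{KS1} and \cite{GS1}. The compound kernel estimates of Knopova and Kulik (\cite{KK}, \cite{Kn}) are the closest in form to ours. They involve all convolution powers of the measure of large jumps, and their upper and lower kernels do not match. On the real line, matching bounds are available for classes of subordinators and spectrally one-sided processes (\cite{GLT}, \cite{CK}, \cite{Le}). Grzywny and Szczypkowski \cite{GS1} looked for a unified treatment of non-symmetric processes. They achieved it for L\'evy measures comparable with an isotropic unimodal one. Outside that class their bounds leave a gap even for a real process with two different stable tails, see \cite[Table~1]{GS1}.

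In this paper we keep the scaling assumption of \cite{GS1} and use no comparison with a symmetric or an absolutely continuous measure. Regularity is required only in the radial variable.

Let $Y$ be a L\'evy process in $\Rd$ with a generating triplet $(A,N,b)$. Thus $\EE e^{i\ip{\xi}{Y_t}}=e^{-t\Psi(\xi)}$, where
$$
\Psi(\xi)=\ip{\xi}{A\xi}-i\ip{\xi}{b}-\int_{\Rd}\big(e^{i\ip{\xi}{y}}-1-i\ip{\xi}{y}\ind_{|y|<1}\big)N(dy).
$$
For $r>0$ let $N_r$ be the restriction of $N$ to $\{|y|\geq r\}$, and let
$$
h(r)=\frac{\|A\|}{r^2}+\int_{\Rd}\Big(1\wedge\frac{|y|^2}{r^2}\Big)N(dy),\qquad
b_r=b+\int_{\Rd}y\,(\ind_{|y|<r}-\ind_{|y|<1})N(dy).
$$
We suppose that $h(0^+)=\infty$. Then $h$ is a decreasing bijection of $(0,\infty)$, the function $r^2h(r)$ is non-decreasing, and ${\rm Re}\,\Psi(\xi)\leq 2h(1/|\xi|)$. {\bf The following condition is in force throughout.}
\begin{itemize}
\item[(C3)] There are $R_0\in(0,\infty]$, $c_0>0$ and $\alpha_0\in(0,2]$ such that
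$$
{\rm Re}\,\Psi(\xi)\geq c_0\,(r|\xi|)^{\alpha_0}h(r),\qquad r<R_0,\quad |\xi|\geq 1/r.
$$
\end{itemize}
This restates the condition of the same name in \cite[Lemma~8.1]{GS1}. It characterizes the on-diagonal bound $\sup_xp(t,x)\leq c\,[h^{-1}(1/t)]^{-d}$ for the density $p(t,x)$ of $Y_t$, see \cite[Theorem~3.1]{GS2}. We put $T=1/h(R_0)$, so that $T=\infty$ if $R_0=\infty$. A finite $R_0$ can be replaced by any other finite value at the expense of $c_0$.

Let $D_sN$ be the image of $N$ under $y\mapsto sy$. We consider three conditions, in which $c_M,c_1\geq1$, $M\geq0$ and $\beta>0$ are constants.
\begin{itemize}
\item[(M)] $D_sN\leq c_M\,s^{-M}N$ for $0<s\leq1$.
\item[(D)] $D_sN\leq c_M\,(s\vee s^{-1})^{M}N$ for all $s>0$.
\item[(T)] $N(|y|>R)\leq c_1(r/R)^{\beta}h(r)$ for $r<R_0$ and $R\geq r$.
\end{itemize}
The monotonicity condition (M) holds if $N$ is comparable with a measure of the polar form $n(\theta,s)\,ds\,\mu(d\theta)$, where $\mu$ is any measure on the unit sphere and $s^{1-M}n(\theta,s)$ is non-increasing in $s$. This covers all self-decomposable laws ($M=0$, see \cite[Theorem~15.10]{Sa}), among them tempered and truncated stable laws with arbitrary spectral measures. It also covers all L\'evy densities that are non-increasing along rays ($M=d$). The doubling condition (D) holds for all stable L\'evy measures, for their finite sums, and for measures comparable with those. The tail condition (T) follows from (C3) if $R_0=\infty$. If $R_0<\infty$, it only says that $Y_1$ has a moment of some positive order.

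Fix $\varepsilon\in(0,1]$. For $t>0$, $x\in\Rd$ and $a>0$ we define
\begin{equation}\label{def:Phi}
\Phi_t(x;a)=\sup_{r:\ th(r)\geq1/\varepsilon}e^{-a\,th(r)}\sum_{k=0}^{2d}t^kN_r^{*k}(x-B_{t,r}),
\qquad B_{t,r}=B\big(tb_r,\ \varepsilon\,t\,r\,h(r)\big).
\end{equation}
The formula describes a strategy for reaching $x$. The process gives up its jumps of length at least $r$, at an exponential cost of order $th(r)$. The remaining jumps bring it to the ball $B_{t,r}$. At most $2d$ large jumps cover the rest of the way.

\begin{theorem}\label{thm:D}
Assume {\rm(C3)} and {\rm(D)}. There is $\varepsilon_0>0$ such that for all $\varepsilon\in(0,\varepsilon_0]$ and $\gamma\in\N_0^d$ there is $c\geq1$ for which
\begin{align*}
p(t,x)&\geq c^{-1}\,[h^{-1}(1/t)]^{-d}\,\Phi_t(x;c),\\
|\partial_x^\gamma p(t,x)|&\leq c\,[h^{-1}(1/t)]^{-d-|\gamma|}\,\Phi_t(x;1/c),\qquad 0<t<T,\quad x\in\Rd.
\end{align*}
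In particular, this holds with $T=\infty$ for every non-degenerate stable process in $\Rd$.
\end{theorem}

Without doubling, many jumps of moderate size may be cheaper than a few large ones. Their cost can be read off from one-dimensional projections of $N$. Let $J_{t,r}(0)=0$, and for $z\neq0$ let
$$
J_{t,r}(z)=\sup_{\xi:\ \ip{\xi}{z}=1}\ \inf_{n\in\N}\ n\log_+\frac{n}{tN_r\{y\colon\ip{\xi}{y}\geq1/n\}}\ \in[0,\infty].
$$
For a fixed $\kappa>0$ and for $\lambda\geq1$ we define
$$
\Upsilon_t(x;a,\lambda)=\sup_{r:\ th(r)\geq1/\varepsilon}e^{-a\,th(r)}\sum_{k=0}^{2d}t^k\int_{\Rd}\sup_{w\in B_{t,r}}\exp\Big(-\kappa J_{t,r}\Big(\frac{x-w}{\lambda}-y\Big)\Big)N_r^{*k}(dy).
$$
The integrand is lower semicontinuous, because $B_{t,r}$ is open.

\begin{theorem}\label{thm:M}
Assume {\rm(C3)}, {\rm(M)} and {\rm(T)}. There are $\varepsilon_0,\kappa_0>0$ such that for all $\varepsilon\in(0,\varepsilon_0]$, $\kappa\geq\kappa_0$ and $\gamma\in\N_0^d$ there are $c,\lambda\geq1$ for which
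\begin{align*}
p(t,x)&\geq c^{-1}\,[h^{-1}(1/t)]^{-d}\,\Upsilon_t(x;c,1),\\
|\partial_x^\gamma p(t,x)|&\leq c\,[h^{-1}(1/t)]^{-d-|\gamma|}\,\Upsilon_t(x;1/c,\lambda),\qquad 0<t<T,\quad x\in\Rd.
\end{align*}
\end{theorem}

The parameters $\varepsilon$ and $\kappa$ are the same in the lower and in the upper bound. All constants depend on $Y$ only through $d,c_0,\alpha_0,c_M,M$ and, in Theorem~\ref{thm:M}, through $c_1,\beta$. As in Aronson's estimates, the two sides differ by a constant in the exponent. In Theorem~\ref{thm:M} they also differ by a dilation of the large jumps. So we do not claim that their ratio is always bounded. Estimates with a bounded ratio are derived in Section~\ref{sec:stable}.

The proof of the upper bounds has two main steps. Unlike \cite{KK}, \cite{Kn} and \cite{KS1}, we do not split the jumps at the fixed level $h^{-1}(1/t)$. We reveal them in decreasing order of size, and stop when the distance left to $x$ can be covered by the smaller ones. Then we replace all revealed jumps by $2d$ of them, with modified lengths and the same sum.

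Counting the jumps needed to reach a point is an established idea, see \cite{Hi}, \cite{Pi}, \cite{Wa} and \cite{PS}. The number $2d$ and the use of a basis of maximal volume are suggested by the quantitative Steinitz theorem \cite{BKP}. We also use Cram\'er's tilting, the truncation argument of Fuk and Nagaev \cite{FN}, and standard facts on half-space depth (\cite{Ra}, \cite{VC}, \cite{HW}).

Sections~\ref{sec:upD} and~\ref{sec:upM} contain the upper bounds, and Section~\ref{sec:low} the lower bounds. Stable processes are discussed in Section~\ref{sec:stable}. In Section~\ref{sec:ex} we evaluate the bounds in two examples, the first of which closes the gap in \cite[Table~1]{GS1}. Auxiliary results on small jumps and on $J_{t,r}$ are proved in Sections~\ref{sec:small} and~\ref{sec:J}.

We write $B(x,r)$ and $\cB(x,r)$ for open and closed balls. The letters $c,C$ stand for positive constants that may change between occurrences, and $f\approx g$ means $c\,g\leq f\leq Cg$. When $t<T$ and $r$ are fixed, we abbreviate
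$$
L=th(r),\qquad m=tN_r,\qquad J=J_{t,r}.
$$
We always have $L\geq1$, hence $r<R_0$. Note that $m(\Rd)\leq L$. By $q_r$ we denote the density of
$$
S_r=Y_t-tb_r-\sum_{s\leq t}\Delta Y_s\ind_{|\Delta Y_s|\geq r},
$$
and we put $\Lambda_r(\eta)=\log\EE e^{\ip{\eta}{S_r}}$. For a finite family $\omega$ of vectors, $\Sigma\omega$ is their sum and $[\omega]$ is the convex hull of $\omega\cup\{0\}$. By Carath\'eodory's theorem, each point of $[\omega]$ is a convex combination of $0$ and at most $d$ members of $\omega$. If $\omega$ is a Poisson point process with a finite intensity $\nu$, then $\Sigma\omega$ has the law $\Pi_\nu=e^{-\nu(\Rd)}\exp(\nu)$, where $\exp(\nu)=\sum_{k\geq0}\nu^{*k}/k!$. Thus
\begin{equation}\label{eq:conv}
p(t,x)=\int_{\Rd}q_r(x-tb_r-y)\,\Pi_m(dy).
\end{equation}
For a compact set $Z$ we put $\ip{\xi}{Z}=\max_{z\in Z}\ip{\xi}{z}$.

\section{Upper bounds under doubling}\label{sec:upD}

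The first result requires only (C3). It will be important that $a$ does not depend on $L_0$.

\begin{proposition}\label{prop:stop}
Let $\varepsilon\in(0,1]$, $a=\varepsilon^2/(64d)$, $L_0\geq1$ and $\gamma\in\N_0^d$. For $t<T$ and $n\geq0$ put $L_n=2^nL_0$ and $r_n=h^{-1}(L_n/t)$. There is $C=C(d,c_0,\alpha_0,\varepsilon,L_0,\gamma)$ such that for all $x\in\Rd$,
$$
|\partial_x^\gamma p(t,x)|\leq C\,[h^{-1}(1/t)]^{-d-|\gamma|}\ \sup_{n\geq0}\ \sup_{\nu\leq e\,tN_{r_n}}e^{-aL_n}\,\Pi_\nu\big(\cB(x-tb_{r_n},\varepsilon L_nr_n/2)\big).
$$
\end{proposition}

\begin{proof}
Let $U_n=x-(Y_t-S_{r_n})$, which depends only on the jumps of length at least $r_n$. Then
$$
W_n:=U_{n-1}-U_n=S_{r_{n-1}}-S_{r_n}
$$
is the compensated sum of the jumps of length in $[r_n,r_{n-1})$. It is independent of $S_{r_n}$ and of $U_0,\ldots,U_{n-1}$. Hence $q_{r_{n-1}}(z)=\EE q_{r_n}(z-W_n)$. All derivatives of $q_r$ are bounded by Lemma~\ref{lem:small}. So $M_n=(\partial^\gamma q_{r_n})(U_n)$ is a martingale, and its mean is $\partial^\gamma_xp(t,x)$ by \eqref{eq:conv}. Let
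$$
\tau=\inf\{n\geq0\colon|U_n|\leq\varepsilon L_nr_n/2\}.
$$

Let $\mathcal E_n$ consist of the $2d$ vectors $\pm\varepsilon e_i/(4\sqrt d\,r_n)$. By Lemma~\ref{lem:small}(a), $\Lambda_{r_n}\leq\varepsilon^2L_n/(16d)$ on $\mathcal E_n$. If $|z|>\varepsilon L_nr_n/2$, then $\ip{\eta}{z}\geq\varepsilon^2L_n/(8d)$ for some $\eta\in\mathcal E_n$. For this $\eta$,
\begin{equation}\label{eq:cher}
\Lambda_{r_n}(\eta)-\ip{\eta}{z}\leq-4aL_n.
\end{equation}
Further, (C3) at the radius $h^{-1}(1/t)$ with $|\xi|=1/r_n$ gives
\begin{equation}\label{eq:radii}
h^{-1}(1/t)/r_n\leq(2L_n/c_0)^{1/\alpha_0}.
\end{equation}
On $\{\tau>n\}$ we thus have $|M_n|\leq Cr_n^{-d-|\gamma|}e^{-4aL_n}$ by Lemma~\ref{lem:small}(a), and this tends to zero. Optional stopping yields
$$
|\partial_x^\gamma p(t,x)|\leq\sum_{n\geq0}\EE\big[|M_n|;\ \tau=n\big].
$$

Let $F_n=\cB(x-tb_{r_n},\varepsilon L_nr_n/2)$. The term $n=0$ is at most $Cr_0^{-d-|\gamma|}\Pi_{tN_{r_0}}(F_0)$. For $n\geq1$ and $\eta\in\mathcal E_{n-1}$ put $Z_\eta=e^{\ip{\eta}{W_n}}/\EE e^{\ip{\eta}{W_n}}$. Since $|\eta|\leq1/r_n$, Lemma~\ref{lem:small}(a) gives
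$$
|M_n|\leq Cr_n^{-d-|\gamma|}e^{\Lambda_{r_n}(\eta)-\ip{\eta}{U_n}}
=Cr_n^{-d-|\gamma|}\,Z_\eta\,e^{\Lambda_{r_{n-1}}(\eta)-\ip{\eta}{U_{n-1}}}.
$$
On $\{\tau=n\}$ we apply \eqref{eq:cher} to $U_{n-1}$ and get
$$
\EE\big[|M_n|;\ \tau=n\big]\leq Cr_n^{-d-|\gamma|}e^{-2aL_n}\sum_{\eta\in\mathcal E_{n-1}}\EE\big[Z_\eta;\ |U_n|\leq\varepsilon L_nr_n/2\big].
$$
Under $Z_\eta\,d\PP$ the jumps of length at least $r_n$ form a Poisson point process. Its intensity $\nu$ is $tN_{r_n}$, multiplied by $e^{\ip{\eta}{y}}\leq e$ on $\{|y|<r_{n-1}\}$. The last expectation is therefore $\Pi_\nu(F_n)$ with $\nu\leq e\,tN_{r_n}$. It remains to sum over $n$ using \eqref{eq:radii}.
\end{proof}

Next we reduce the number of jumps to $2d$. The sets $Z_\ell$ below will be non-trivial only in Section~\ref{sec:upM}. We use the Mecke formula \cite[Chapter~4]{LP}: if $\omega$ is a Poisson point process with intensity $\nu$ and $f\geq0$, then
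$$
\EE\sum f(y_1,\ldots,y_k;\,\omega\setminus\{y_1,\ldots,y_k\})=\int\EE f(y_1,\ldots,y_k;\,\omega)\,\nu^{\otimes k}(dy).
$$
The sum is over ordered $k$-tuples of distinct members of $\omega$, counted with multiplicity.

\begin{lemma}\label{lem:select}
Let $\omega$ be a Poisson point process with intensity $\nu\leq e\,m$. For $\ell\in\N$ let $\lambda_\ell\geq0$ and let $Z_\ell\subset\Rd$ be compact. Put
$$
\pi_0=1,\qquad\pi_\ell=\PP\big(\Sigma\omega\notin\lambda_\ell[\omega]+Z_\ell\big),
$$
and suppose that $\pi_\ell\to0$. Assume either {\rm(D)} and $\lambda=1$, or {\rm(M)} and $\lambda\geq\sup_\ell\lambda_\ell+d+2$. Then for every compact $F\subset\Rd$,
$$
\Pi_\nu(F)\leq CL^{2d}\sum_{\ell\geq1}\pi_{\ell-1}(1+\lambda_\ell)^{d(M+1)}\sum_{k=0}^{2d}m^{*k}\big\{y\colon\lambda y\in F-Z_\ell+\cB(0,2d\lambda r)\big\},
$$
where $C=C(d,c_M,M,\lambda)$.
\end{lemma}

\begin{proof}
{\it Step 1.} Choose in $\omega$ a basis $y=(y_1,\ldots,y_j)$ of the linear span of $\omega$ that has the largest $j$-dimensional volume. Here $0\leq j\leq d$. By Cramer's rule, all members of $\omega$ have coordinates in $[-1,1]$ in this basis. Let $\omega_1$ be $\omega$ with the basis removed, and let $\ell$ be the least index such that
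\begin{equation}\label{eq:incl}
\Sigma\omega_1\in(\lambda_\ell+d)[\omega_1]+Z_\ell.
\end{equation}
It exists almost surely. Indeed, by the Mecke formula \eqref{eq:incl} fails for a given $\ell$ with probability at most $(1+eL)^d\pi_\ell$.

Let $z$ be the lexicographically smallest point of $Z_\ell$ with $\Sigma\omega_1-z\in(\lambda_\ell+d)[\omega_1]$. There are $k\leq d$ members $y'_1,\ldots,y'_k$ of $\omega_1$ and numbers $s_i\in(0,\lambda_\ell+d]$ such that $\Sigma\omega_1-z=\sum s_iy_i'$. We round each $s_i$ up to the nearest $\sigma_i\in\Gamma_\ell$, where $\Gamma_\ell$ is the set of multiples of $1/(2d)$ in $(0,\lambda_\ell+d+1]$. Then
$$
u:=\Sigma\omega_1-z-\sum\sigma_iy_i'\ \in\ P(y):=\Big\{\sum c_iy_i\colon|c_i|\leq1/2\Big\}.
$$
Let $\omega'$ be $\omega_1$ with $y'_1,\ldots,y_k'$ removed. We have three facts.
\begin{itemize}
\item[(i)] If $\Sigma\omega\in F$, then $u+\sum y_i+\sum\sigma_iy_i'\in F-Z_\ell$.
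\item[(ii)] The vector $u$ is a Borel function of $(\ell,\sigma,y',\omega')$ that does not involve $y$.
\item[(iii)] If $\ell\geq2$, then $\Sigma\omega'\notin\lambda_{\ell-1}[\omega']+Z_{\ell-1}$. Otherwise \eqref{eq:incl} would hold for $\ell-1$, because $\sum y_i'\in d\,[\omega_1]$.
\end{itemize}
We bound $\ind_F(\Sigma\omega)$ by the sum over all choices of $\ell,j,k,\sigma,y,y'$ and apply the Mecke formula. By (i)--(iii),
\begin{equation}\label{eq:mecke}
\Pi_\nu(F)\leq e^{2d}\sum_{\ell\geq1}\pi_{\ell-1}\sum_{j,k=0}^d\ \sum_{\sigma\in\Gamma_\ell^k}\int\sup_{u\in\Rd}I_j\Big(u,\ F-Z_\ell-\sum\sigma_iy_i'\Big)\,m^{\otimes k}(dy').
\end{equation}
Here $I_j(u,G)$ is the $m^{\otimes j}$-measure of the set of linearly independent $y$ with $u\in P(y)$ and $u+\sum y_i\in G$.

{\it Step 2.} We remove $u$. Let $m'=tN_{r/2}$. By (M), $m\leq C\,D_sm'$ for $s\in[1,2]$. Hence
$$
I_j(u,G)\leq C\int m'^{\otimes j}(dy)\int_{[1,2]^j}\ind_{P(s_1y_1,\ldots,s_jy_j)}(u)\,\ind_G\Big(u+\sum s_iy_i\Big)ds,
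$$
where $y$ runs over linearly independent tuples. Fix $y$. The integrand vanishes unless $u=\sum c_iy_i$ with $|c_i|\leq s_i/2$, and the $c_i$ do not depend on $s$. The translation $s_i\mapsto s_i+c_i$ gives
\begin{equation}\label{eq:shift}
I_j(u,G)\leq C\int_{[1/2,3]^j}\big(D_{s_1}m'*\cdots*D_{s_j}m'\big)(G)\,ds.
\end{equation}

{\it Step 3.} After inserting \eqref{eq:shift} into \eqref{eq:mecke} we are left with convolutions of at most $2d$ measures $D_sm'$, where $1/(2d)\leq s\leq\lambda_\ell+d+2$, evaluated at $F-Z_\ell$. Put $m''=tN_{r/(4d\lambda)}$. Since $D_s=D_\lambda D_{s/\lambda}$, each of our two assumptions gives
$$
D_sm'\leq C(1+s)^MD_\lambda m''.
$$
There are at most $C(1+\lambda_\ell)^d$ choices of $\sigma$. Finally, $m''-m$ is concentrated on $B(0,r)$ and has mass at most $(4d\lambda)^2L$. Expanding the convolution powers of $m''=m+(m''-m)$ ends the proof.
\end{proof}

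\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:D}]
We use Proposition~\ref{prop:stop} with $L_0=8d/\varepsilon$. Fix $r=r_n$ and $\nu\leq e\,m$, and let $F=\cB(x-tb_r,\varepsilon Lr/2)$. In Lemma~\ref{lem:select} we take $\lambda=1$, $\lambda_\ell=\ell$ and $Z_\ell=\{0\}$. Then $\pi_\ell$ is at most the probability that a Poisson variable with mean $eL$ exceeds $\ell$. Hence $\sum_\ell\pi_{\ell-1}(1+\ell)^{d(M+1)}\leq CL^C$. Since $2dr\leq\varepsilon Lr/4$, we obtain
$$
\Pi_\nu(F)\leq CL^C\sum_{k=0}^{2d}m^{*k}(x-B_{t,r}).
$$
The result follows from $L^Ce^{-aL}\leq Ce^{-aL/2}$.
\end{proof}

\section{Upper bounds under monotonicity}\label{sec:upM}

Under (M) alone the numbers $\lambda_\ell$ have to stay bounded. The part of $\Sigma\omega$ that is not covered by a bounded multiple of $[\omega]$ will be placed in the sets $Z(X)$ of Section~\ref{sec:J}. Up to a dilation and a bounded change of $X$, these are the sublevel sets of $J$.

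\begin{lemma}\label{lem:FN}
Assume {\rm(T)}. Let $v\in(0,1]$, $q\in\N$ and $\lambda_*=4q+24/v$. Let $\omega$ be a Poisson point process with intensity $\nu\leq e\,m$. There is $C=C(d,c_1,\beta,q,v)$ such that for $X\geq1$,
$$
\PP\big(\Sigma\omega\notin2q[\omega]+\lambda_*Z(X)+\cB(0,r)\big)\leq C\,(Le^X)^{d+d/\beta}\,e^{vL-qX}.
$$
\end{lemma}

\begin{proof}
Let $R$, $n_X$ and $H_X$ be as in Section~\ref{sec:J}. A set $G$ contains at least $q$ points of $\omega$ with probability at most $\nu(G)^q/q!$. So by \eqref{eq:R}, the probability that at least $q$ points lie outside $\cB(0,R)$ is at most $e^{-qX}$. By the exponential Chebyshev inequality, the same bound holds for the probability that $\omega$ has more than $5L+qX$ points.

Fix a unit vector $\xi$ and let $H=H_X(\xi)$. By the definition of $H_X$,
\begin{equation}\label{eq:tails}
m\{y\colon\ip{\xi}{y}>H/n\}\leq ne^{-X/n},\qquad n\in\N.
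\end{equation}
In particular, the probability that at least $q$ points satisfy $\ip{\xi}{y}>H$ is at most $e^ee^{-qX}$. Let $V$ be the sum of those $\ip{\xi}{y}$, $y\in\omega$, that belong to $(0,H]$. We claim that
\begin{equation}\label{eq:V}
\PP(V>\lambda_*H)\leq e^{vL-qX}.
\end{equation}
We may assume that $H>0$. For $u\in(0,1]$, inequality \eqref{eq:tails} with $n=\lceil1/u\rceil$ gives $m\{\ip{\xi}{y}>uH\}\leq(2/u)e^{-Xu/2}$. Therefore
\begin{align*}
\log\EE e^{XV/(4H)}&\leq e\int_0^1\frac X4\,e^{Xu/4}\Big(L\wedge\frac2u\,e^{-Xu/2}\Big)du\\
&\leq\frac e4\int_0^vLe^{s/4}\,ds+\frac{eX}2\int_v^\infty e^{-s/4}\,\frac{ds}s\ \leq\ vL+6X/v,
\end{align*}
and \eqref{eq:V} follows.

Put $\Theta=5L+qX+q+\lambda_*n_X$. We take an $r/(R\Theta)$-net of the unit sphere with at most $(3R\Theta/r)^d\leq C(Le^X)^{d+d/\beta}$ elements. Suppose that none of the exceptional events above occurs, for any $\xi$ in the net. Let $\omega_R$ consist of the points of $\omega$ in $\cB(0,R)$. By Lemma~\ref{lem:J}(a), for $\xi$ in the net,
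$$
\ip{\xi}{\Sigma\omega_R}-q\ip{\xi}{[\omega_R]}-\lambda_*\ip{\xi}{Z(X)}\leq0.
$$
By Lemma~\ref{lem:J}(c), the left-hand side is Lipschitz in $\xi$ with constant $R\Theta$. So it is at most $r$ on the whole sphere. This means that $\Sigma\omega_R\in q[\omega_R]+\lambda_*Z(X)+\cB(0,r)$. The sum of the remaining points belongs to $q[\omega]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:M}]
We choose the constants in the following order:
\begin{gather*}
a=\varepsilon^2/(64d),\qquad v=a/2,\qquad q=\lceil\kappa+1+d+d/\beta\rceil,\\
\lambda_*=4q+24/v,\qquad\lambda=(2d+2)\lambda_*,\qquad L_0=8d\lambda/\varepsilon.
\end{gather*}
We apply Proposition~\ref{prop:stop}. Fix $r=r_n$ and $\nu\leq e\,m$, and let $F=\cB(x-tb_r,\varepsilon Lr/2)$. In Lemma~\ref{lem:select} we take $\lambda_\ell=2q$ and $Z_\ell=\lambda_*Z(\ell)+\cB(0,r)$. By Lemma~\ref{lem:FN},
$$
\pi_{\ell-1}\leq CL^Ce^{aL/2}e^{-(\kappa+1)\ell},\qquad\ell\geq1.
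$$
Let $\lambda y\in F-Z_\ell+\cB(0,2d\lambda r)$. Since $(2d\lambda+1)r<\varepsilon Lr/2$, we have $\lambda y=x-w-\lambda_*z$ for some $w\in B_{t,r}$ and $z\in Z(\ell)$. By Lemma~\ref{lem:J}(b),
$$
J\Big(\frac{x-w}\lambda-y\Big)=J\Big(\frac z{2d+2}\Big)\leq\ell+d.
$$
Thus at such $y$ the integrand in the definition of $\Upsilon_t$ is at least $e^{-\kappa(\ell+d)}$. Summing over $\ell$ we get
$$
\Pi_\nu(F)\leq CL^Ce^{aL/2}\sum_{k=0}^{2d}\int\sup_{w\in B_{t,r}}e^{-\kappa J((x-w)/\lambda-y)}\,m^{*k}(dy).
$$
The result follows from $L^Ce^{-aL/2}\leq Ce^{-aL/4}$.
\end{proof}

\section{Lower bounds}\label{sec:low}

We show that the large jumps can reach a neighbourhood of $z$ at a cost of order $L+J(z)$. We use a weak form of the $\varepsilon$-net theorem (\cite{VC}, \cite{HW}). It says that there is $C(d)$ such that, for every probability measure on $\Rd$ and every $\theta\in(0,1]$, a sample of $\lceil C(d)\theta^{-2}\rceil$ independent points meets all closed half-spaces of measure at least $\theta$ with probability at least $1/2$.

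\begin{lemma}\label{lem:reach}
Assume {\rm(M)} and {\rm(T)}. There is $\kappa_0=\kappa_0(d,c_M,M,c_1,\beta)$ such that
$$
\exp(m/2)\big(\cB(z,3dr)\big)\geq e^{-\kappa_0(L+J(z))},\qquad z\in\Rd.
$$
\end{lemma}

\begin{proof}
We may assume that $z\neq0$ and $X=J(z)<\infty$. We use the notation of Section~\ref{sec:J}.

{\it Step 1.} By Lemma~\ref{lem:J}(a), $z\in Z(X)$. The sets $K(\delta)$ are convex and contain $0$. So by Carath\'eodory's theorem $z=\sum_in_iz_i$, with at most $d+1$ terms, where $0\neq z_i\in K(\delta_{n_i})$ and $n_i\leq n_X\leq C(L+X)$.

Every half-space $\{y\colon\ip{\xi}{y}\geq\ip{\xi}{z_i}\}$ with $\ip{\xi}{z_i}>0$ has $m$-measure at least $\delta_{n_i}$. Let $\mu=m(\cB(0,R))$, and let $\hat m$ be the restriction of $m/\mu$ to $\cB(0,R)$. By \eqref{eq:R}, $\mu\geq\delta_{n_i}/2$, and each such half-space has $\hat m$-measure at least $\theta_i=\delta_{n_i}/(2L)$. If a family $\omega$ meets all these half-spaces, then $z_i\in[\omega]$ by separation. In that case $z_i\in[\omega']$ for a subfamily $\omega'$ of $d$ points. The $\varepsilon$-net theorem and a union bound over subfamilies give
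$$
\hat m^{\otimes d}\{\omega'\colon z_i\in[\omega']\}\geq c\,\theta_i^{2d}.
$$

Now let $y_1,\ldots,y_n$ be independent with law $\hat m$, where $n=d\sum_in_i$. We split them into groups of $d$ points and assign $n_i$ groups to $z_i$. Since
$$
\theta_i^{n_i}=e^{-X}\Big(\frac{n_i}{(2d+2)L}\Big)^{n_i}\geq e^{-X-(2d+2)L},
$$
we obtain
\begin{equation}\label{eq:zono}
\PP\Big(z=\sum_{l=1}^ns_ly_l\ \text{ for some }s\in[0,1]^n\Big)\geq\prod_i(c\,\theta_i^{2d})^{n_i}\geq e^{-C(L+X)}.
\end{equation}

{\it Step 2.} The solutions $s$ in \eqref{eq:zono} form a polytope. A vertex of this polytope has at most $d$ coordinates in $(0,1)$. Among these we set to zero the ones with $|s_ly_l|<2r$. There are $3^n$ ways to mark the coordinates as zero, fractional or equal to one. Hence there are $k\leq n$ and $j\leq d\wedge k$ such that $\hat m^{\otimes k}(G)\geq e^{-C(L+X)}$, where $G$ is the set of $(y_1,\ldots,y_k)\in\cB(0,R)^k$ for which some $s\in[0,1]^j$ satisfies
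\begin{equation}\label{eq:G}
|s_ly_l|\geq2r\quad(l\leq j),\qquad\Big|z-\sum_{l\leq j}s_ly_l-\sum_{l>j}y_l\Big|\leq2dr.
\end{equation}

For such $y$ and $s$, the cube $\prod_{l\leq j}[s_l-r/R,s_l]$ lies in $[r/R,1]^j$. On this cube \eqref{eq:G} holds with $r$ and $3dr$ in place of $2r$ and $2dr$. By Fubini's theorem there is a single $s\in[r/R,1]^j$ for which these relaxed inequalities hold on a set of $m^{\otimes k}$-measure at least $(r/R)^j\mu^k\,\hat m^{\otimes k}(G)$. By (M), $D_{s_l}m\leq c_M(R/r)^Mm$ on $\{|y|\geq r\}$. Therefore
$$
m^{*k}\big(\cB(z,3dr)\big)\geq c\,(r/R)^{d(M+1)}\mu^k\,\hat m^{\otimes k}(G)\geq\mu^ke^{-C(L+X)}.
$$

Finally, let $n_*=\max_in_i$. Then $n\leq d(d+1)n_*$, so $\mu/(2n)\geq c\,e^{-X/n_*}$ with $c=c(d)\leq1$. It follows that
$$
\frac{\mu^k}{2^kk!}\geq\Big(\frac{\mu}{2n}\Big)^k\geq\big(c\,e^{-X/n_*}\big)^n\geq e^{-C(L+X)}.
$$
The last two displays prove the lemma.
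\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:D} and~\ref{thm:M}]
Take $\varepsilon_1$ and $L_*$ from Lemma~\ref{lem:small}(b), and put $\varepsilon_0=\min\{1/L_*,\ \varepsilon_1/(3d+1)\}$. Let $\varepsilon\leq\varepsilon_0$ and $L=th(r)\geq1/\varepsilon$. By \eqref{eq:conv}, Lemma~\ref{lem:small}(b) and $r\leq h^{-1}(1/t)$,
$$
p(t,x)\geq[h^{-1}(1/t)]^{-d}\,e^{-CL}\,\exp(m)\big(B(x-tb_r,\varepsilon_1Lr)\big).
$$
Keeping the first $2d+1$ terms of $\exp(m)$ we get the bound in Theorem~\ref{thm:D}.

For Theorem~\ref{thm:M} we use
$$
\exp(m)=\exp(m/2)*\exp(m/2)\geq c\sum_{k=0}^{2d}m^{*k}*\exp(m/2).
$$
Let $y\in\Rd$ and $w\in B_{t,r}$. Since $r\leq\varepsilon Lr$, the ball $B(x-tb_r-y,\varepsilon_1Lr)$ contains $\cB(x-w-y,3dr)$. By Lemma~\ref{lem:reach}, for $\kappa\geq\kappa_0$ its $\exp(m/2)$-measure is at least $e^{-\kappa_0L}e^{-\kappa J(x-w-y)}$. We take the supremum over $w$, integrate against $m^{*k}(dy)$, and take the supremum over $r$.
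\end{proof}

\section{Stable processes}\label{sec:stable}

In this section $\alpha\in(0,2)$, $A=0$, and $N$ has the polar form $s^{-1-\alpha}ds\,\mu(d\theta)$. The spectral measure $\mu$ is any finite measure on the unit sphere whose support spans $\Rd$. Then
$$
h(r)=h(1)r^{-\alpha},\qquad b_r=b+\int_1^rs^{-\alpha}ds\int\theta\,\mu(d\theta),\qquad D_sN=s^\alpha N,
$$
and ${\rm Re}\,\Psi(\xi)\approx|\xi|^\alpha$. So Theorem~\ref{thm:D} applies with $T=\infty$. Here and in Section~\ref{sec:ex} constants may depend on the process.

The exponential factor in \eqref{def:Phi} matters only if the jumps are one-sided.

\begin{corollary}
If $\mu$ is not concentrated on a closed hemisphere, then
$$
p(1,x)\approx\sum_{k=0}^{4d}N_1^{*k}(B(x,1)),\qquad x\in\Rd.
$$
\end{corollary}

\begin{proof}
By Steinitz's theorem there are $2d$ points of $\operatorname{supp}\mu$, repetitions allowed, whose convex hull contains $0$ in its interior. This persists uniformly for $\theta_1,\ldots,\theta_{2d}$ in small neighbourhoods of those points. Hence every $z$ can be written as $\sum s_i\theta_i$ with $2\leq s_i\leq C(1+|z|)$. Varying each $s_i$ by less than $\rho/(2d)$ we get
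\begin{equation}\label{eq:spread}
N_1^{*2d}(B(z,\rho))\geq c\,\rho^{2d}(1+|z|)^{-2d(1+\alpha)},\qquad z\in\Rd,\quad\rho\leq1.
\end{equation}
For $L=h(r)\geq1$ we have $B_{1,r}\subset B(0,CL^C)$ and $N(r\leq|y|<1)\leq L$. Thus by \eqref{eq:spread},
$$
\sum_{k=0}^{2d}N_r^{*k}(x-B_{1,r})\leq CL^C\sum_{k=0}^{2d}N_1^{*k}(B(x,CL^C))\leq CL^C\sum_{k=0}^{4d}N_1^{*k}(B(x,1)).
$$
Theorem~\ref{thm:D} gives the upper bound. Next, $q_1\geq c$ on some ball $B(x_0,\rho)$. So \eqref{eq:conv} gives $p(1,x)\geq c\sum_{k\leq6d}N_1^{*k}(B(x-b-x_0,\rho))$, and the lower bound follows from \eqref{eq:spread}.
\end{proof}

Integration in time removes the constant in the exponent for every spectral measure, one-sided or not.

\begin{corollary}
Let $Y$ be strictly stable, $v=b/h(1)$ and $\varepsilon\leq\varepsilon_0$. Then for $x\in\Rd$,
$$
\int_0^\infty p(t,x)\,dt\ \approx\ \sum_{k=0}^{2d}\int_0^\infty\rho^{(k+1)\alpha-d}\,N_{\varepsilon\rho/(4d)}^{*k}\big(B(x-\rho v,\varepsilon\rho)\big)\,\frac{d\rho}{\rho},
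$$
where both sides may be infinite.
\end{corollary}

\begin{proof}
Strict stability gives $b_r=r^{1-\alpha}b$. For a fixed value of $L=th(r)$ we substitute $\rho=Lr$. Then $t=L^{\alpha-1}\rho^\alpha/h(1)$ and $B_{t,r}=B(\rho v,\varepsilon\rho)$. The lower bound follows from Theorem~\ref{thm:D} with $L=4d/\varepsilon$.

For the upper bound we use Theorem~\ref{thm:D} with $\varepsilon/2$ in place of $\varepsilon$. Its proof involves only the values $L=2^nL_0$, so the supremum may be replaced by the sum over these values. The jumps of length in $[\rho/L,\varepsilon\rho/(4d))$ have $tN$-mass at most $L$, and $2d$ of them move the sum by less than $\varepsilon\rho/2$. Hence the time integral of the term with a given $L$ is at most $CL^Ce^{-L/c}$ times the right-hand side. These factors are summable.
\end{proof}

\section{Examples}\label{sec:ex}

We write $f\asymp g$ if $f$ is bounded above and below by constant multiples of $g$, where the constant $c$ inside $g$ may differ in the two bounds. In both examples $A=0$, the time horizon $T$ is any finite number, and $0<t<T$.

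\begin{example}
Let $d=1$, $1<\alpha<2$ and $0<\alpha_-<\alpha$. Let $N$ have a density comparable with $y^{-1-\alpha}$ for $y>0$ and with $|y|^{-1-\alpha_-}$ for $y<0$. Put $s=t^{1/\alpha}$. The bounds in \cite[Table~1]{GS1} do not match at distances between $s$ and $s\log(1+1/t)$ to the left of the centre. We claim that
$$
p(t,tb_s-x)\asymp t^{-1/\alpha}\exp\big(-c\,(x/s)^{\alpha/(\alpha-1)}\big)+\frac t{x^{1+\alpha_-}},\qquad x\geq s.
$$

Conditions (C3) and (D) hold. For $L=th(r)\geq1$ we have $Lr\approx sL^{1-1/\alpha}$ and $t|b_s-b_r|\leq CLr$. Moreover $t(b_s-b_r)\geq cLr$ when $L$ is large.

If $Lr\geq cx$, then $L\geq c(x/s)^{\alpha/(\alpha-1)}$, and we bound the sum in \eqref{def:Phi} by $CL^{2d}$. If $Lr<cx$ with $c$ small, then one of the jumps must be below $-x/(4d)$. Integrating in that jump first, we bound the sum by $CL^Cs\,t\,x^{-1-\alpha_-}$. This gives the upper estimate.

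For the lower estimate we use the term $k=1$. If $L=C(x/s)^{\alpha/(\alpha-1)}$ with $C$ large, a positive jump of size comparable with $Lr$ reaches the target. It contributes at least $cL^{1-\alpha}$, which gives the first summand. If $L=1/\varepsilon$ and $x\geq Cs$, a negative jump contributes at least $c\,s\,t\,x^{-1-\alpha_-}$, which gives the second. For $x\leq Cs$ the first summand dominates.
\end{example}

\begin{example}
Let $\Gamma\neq\Rd$ be a closed convex cone with non-empty interior, and let $\varrho(x)=\operatorname{dist}(x,\Gamma^c)$. Let $\alpha\in(0,1)$, $\theta\geq0$ and
$$
N(dy)\approx|y|^{-d-\alpha}e^{-\theta|y|}\ind_\Gamma(y)\,dy,\qquad b=\int_{|y|<1}y\,N(dy).
$$
Then for $x$ in the interior of $\Gamma$,
$$
p(t,x)\asymp\Big(t^{-d/\alpha}\wedge\frac t{|x|^{d+\alpha}}\Big)\exp\Big(-c\,\theta|x|-c\,\big(t^{1/\alpha}/\varrho(x)\big)^{\alpha/(1-\alpha)}\Big).
$$

We apply Theorem~\ref{thm:M} with $\kappa\geq1+d/\alpha$ and a small $\varepsilon$. Put $s=t^{1/\alpha}$, so that $Lr\approx sL^{1-1/\alpha}\leq s$. The function $\varrho$ is concave and homogeneous on $\Gamma$. Hence $\varrho(tb_r)\geq cLr$, and $|w|\approx\varrho(w)\approx Lr$ for $w\in B_{t,r}$. The lower estimate follows from the term $k=1$ and $J(0)=0$, if we take $Lr$ to be a small multiple of $s\wedge\varrho(x)$.

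For the upper estimate note that $J=\infty$ outside $\Gamma$. So a radius $r$ contributes only if $x\in B_{t,r}+\Gamma$. This forces $\varrho(x)\geq cLr$, that is, $L\geq c\,(s/\varrho(x))^{\alpha/(1-\alpha)}$. Taking $\xi=z/|z|^2$ in the definition of $J$ we get
$$
J(z)\geq\theta|z|+\alpha\log(|z|/s)-C,\qquad|z|\geq Cs.
$$
Let $\varphi(z)=(1+|z|/s)^{-d-\alpha}e^{-\theta|z|}$. The integrand in $\Upsilon_t$ is then at most $C\varphi(x/\lambda-y)$. The density of $m$ is at most $CL^Cs^{-d}\varphi$, and $\varphi*\varphi\leq Cs^d\varphi$. Hence the sum over $k$ is at most $CL^C\varphi(x/\lambda)$, and the claim follows.
\end{example}

\section{Appendix -- small jumps}\label{sec:small}

The results of this section use only (C3). They are of a standard kind, cf.\ \cite{KK}, \cite{Kn}. The constants depend on $d,c_0,\alpha_0$ and $\gamma$.

\begin{lemma}\label{lem:trunc}
For $r<R_0$ and $\xi\in\Rd$,
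$$
\psi_r(\xi):=\ip{\xi}{A\xi}+\int_{|y|<r}(1-\cos\ip{\xi}{y})\,N(dy)\geq c\,h(r)\big((r|\xi|)^2\wedge(r|\xi|)^{\alpha_0}\big).
$$
\end{lemma}

\begin{proof}
Fix $u\geq1$ with $c_0u^{\alpha_0}\geq4$. If $|\xi|\geq u/r$, then
$$
\psi_r(\xi)\geq{\rm Re}\,\Psi(\xi)-2h(r)\geq(c_0/2)(r|\xi|)^{\alpha_0}h(r).
$$
Let $g(\xi)=\ip{\xi}{A\xi}+\frac12\int_{|y|<r/u}\ip{\xi}{y}^2N(dy)$. The previous inequality at the radius $r/u$ gives $g\geq\psi_{r/u}\geq2h(r)$ on the sphere $|\xi|=u^2/r$. By homogeneity, $g(\xi)\geq2u^{-4}(r|\xi|)^2h(r)$ for all $\xi$. If $|\xi|<u/r$, then $\psi_r(\xi)\geq g(\xi)/2$, because $1-\cos s\geq s^2/4$ for $|s|\leq1$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $t<T$ and $L=th(r)\geq1$.
\begin{itemize}
\item[(a)] For $|\eta|\leq1/r$ and $z\in\Rd$ we have $0\leq\Lambda_r(\eta)\leq Lr^2|\eta|^2$ and
$$
|\partial^\gamma q_r(z)|\leq Cr^{-d-|\gamma|}e^{\Lambda_r(\eta)-\ip{\eta}{z}}.
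$$
\item[(b)] There are $\varepsilon_1>0$ and $L_*\geq1$ such that $q_r(z)\geq r^{-d}e^{-CL}$ whenever $L\geq L_*$ and $|z|\leq\varepsilon_1Lr$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y/r$ we may assume that $r=1$, and we drop the subscript. We have
$$
\Lambda(\eta)=t\ip{\eta}{A\eta}+t\int_{|y|<1}\big(e^{\ip{\eta}{y}}-1-\ip{\eta}{y}\big)N(dy).
$$
The bounds on $\Lambda$ follow from $0\leq e^s-1-s\leq s^2$ for $|s|\leq1$.

The law with density $q^\eta(z)=e^{\ip{\eta}{z}-\Lambda(\eta)}q(z)$ is infinitely divisible. Its Gaussian part is unchanged, and its L\'evy measure is multiplied by $e^{\ip{\eta}{y}}\in[1/e,e]$. Its mean is $\nabla\Lambda(\eta)$ and its covariance matrix is $\nabla^2\Lambda(\eta)$. Let $\phi_\eta$ be the characteristic function of this law after centring. By Lemma~\ref{lem:trunc},
\begin{equation}\label{eq:cf}
|\phi_\eta(\xi)|\leq\exp\big(-cL(|\xi|^2\wedge|\xi|^{\alpha_0})\big).
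\end{equation}
Fourier inversion shows that each derivative of $q^\eta$ is bounded by a constant. The Leibniz rule gives (a).

Letting $\xi\to0$ in \eqref{eq:cf} we get $\nabla^2\Lambda(\eta)\geq cL\,I$. The formula for $\Lambda$ gives $\nabla^2\Lambda(\eta)\leq eL\,I$. Moreover,
$$
\Big|\log\phi_\eta\big(\xi/\sqrt L\big)+\frac1{2L}\ip{\xi}{\nabla^2\Lambda(\eta)\xi}\Big|\leq\frac{|\xi|^3}{\sqrt L}.
$$
By \eqref{eq:cf}, the functions $\phi_\eta(\xi/\sqrt L)$ have the integrable majorant $\exp(-c(|\xi|^2\wedge|\xi|^{\alpha_0}))$. Hence
$$
L^{d/2}q^\eta(\nabla\Lambda(\eta))=(2\pi)^{-d}\int_{\Rd}\phi_\eta\big(\xi/\sqrt L\big)d\xi=\det\big(2\pi\nabla^2\Lambda(\eta)/L\big)^{-1/2}+o(1)
$$
as $L\to\infty$, where the error is controlled by $L,d,c_0,\alpha_0$ alone. Thus $q^\eta(\nabla\Lambda(\eta))\geq cL^{-d/2}$ for $L\geq L_*$ and $|\eta|\leq1$.

Let $|z|\leq\varepsilon_1L$ with $\varepsilon_1$ small. The function $\Lambda(\eta)-\ip{\eta}{z}$ vanishes at $0$ and is positive on the unit sphere. So $z=\nabla\Lambda(\eta)$ for some $|\eta|<1$, and $q(z)\geq e^{-|z|}q^\eta(z)\geq e^{-CL}$.
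\end{proof}

\section{Appendix -- the function $J$}\label{sec:J}

Fix $t$, $r$ and $X\geq0$. For a unit vector $\xi$ and $\delta>0$ let
$$
Q(\xi,\delta)=\sup\big\{u>0\colon m\{y\colon\ip{\xi}{y}\geq u\}\geq\delta\big\},\qquad H_X(\xi)=\max_{n\in\N}\,n\,Q(\xi,ne^{-X/n}),
$$
where $\sup\emptyset=0$. For $u>0$ we have $m\{\ip{\xi}{y}\geq u\}\geq\delta$ if and only if $u\leq Q(\xi,\delta)$. Since $m$ is finite, the maximum above and the infimum in the definition of $J$ are attained. Therefore
\begin{equation}\label{eq:level}
\{J\leq X\}=\{z\colon\ip{\xi}{z}\leq H_X(\xi)\text{ for all }|\xi|=1\}.
\end{equation}
In particular, this set is convex. The function $H_X$ need not be a support function, so we also use the half-space depth regions of $m$. We put $\delta_n=ne^{-X/n}/(d+1)$ and
$$
K(\delta)=\{z\colon\ip{\xi}{z}\leq Q(\xi,\delta)\text{ for all }|\xi|=1\},\qquad Z(X)=\operatorname{conv}\bigcup_{n\in\N}nK(\delta_n).
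$$
The sets $K(\delta)$ are compact, convex and contain $0$. If $n>n_X:=X+e(d+1)L$, then $\delta_n>L$ and $K(\delta_n)=\{0\}$. So $Z(X)$ is compact. Under (T) we define $R=r\big((2d+2)c_1Le^X\big)^{1/\beta}$, and then
\begin{equation}\label{eq:R}
m(|y|>R)\leq\frac{e^{-X}}{2d+2}\leq\frac{\delta_n}2,\qquad n\in\N.
\end{equation}

\begin{lemma}\label{lem:J}
The following statements hold.
\begin{itemize}
\item[(a)] $H_X(\xi)\leq\ip{\xi}{Z(X)}$ for $|\xi|=1$. Consequently, $\{J\leq X\}\subset Z(X)$.
\item[(b)] $J(z/(2d+2))\leq X+d$ for $z\in Z(X)$.
\item[(c)] Under {\rm(T)}, $Z(X)\subset\cB(0,n_XR)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that $Q(\xi,\delta)\leq\ip{\xi}{K(\delta/(d+1))}$. Let $u=Q(\xi,\delta)>0$. The restriction $\tilde m$ of $m$ to $\{\ip{\xi}{y}\geq u\}$ has mass at least $\delta$. By the centre point theorem \cite{Ra} there is a point $z$ such that every closed half-space containing $z$ carries at least the fraction $1/(d+1)$ of this mass. Hence $z\in K(\delta/(d+1))$. Also $\ip{\xi}{z}\geq u$, since otherwise $\tilde m\{\ip{\xi}{y}\leq\ip{\xi}{z}\}=0$.

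(b) For $n\in\N$ let $n'=1\vee\lfloor n/(d+1)\rfloor$. Then $n\leq(2d+2)n'$ and $n'e^{-(X+d)/n'}\leq\delta_n$. Since $Q$ is non-increasing in $\delta$, we get $nQ(\xi,\delta_n)\leq(2d+2)H_{X+d}(\xi)$. The claim follows from \eqref{eq:level}.

(c) By \eqref{eq:R}, $Q(\xi,\delta_n)\leq R$ for all $\xi$ and $n$.
\end{proof}

\end{document}
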